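# The polynomial degrees of all two-bridge knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every two-bridge knot we determine all pairs $(b,c)$ for which the knot has a polynomial parametrization of degree $(3,b,c)$. In particular we obtain its lexicographic degree, by a formula that can be evaluated in $O(N^3)$ steps, where $N$ is the crossing number. The lexicographic degree always satisfies $b+c=3N$, which answers a question of Brugallé, Koseleff and Pecker. For almost all two-bridge knots, the optimal $b$ is smaller by a constant factor than the one given by Chebyshev diagrams.

## 1. Introduction

A *parametrization of degree $(a,b,c)$* of a knot $K$ is a polynomial embedding $\mathbb R\to\mathbb R^3$ whose coordinates have degrees $a,b,c$ and whose closure in $S^3$ is isotopic to $K$. The *lexicographic degree* of $K$ is the lexicographically least such triple. Two-bridge knots are understood to be nontrivial, so $a\ge3$. Mirror images have the same degrees, and we do not distinguish them.

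### Previous results

Let $K$ be a two-bridge knot with crossing number $N$. Koseleff and Pecker [KP] proved that $K$ has a parametrization $(T_3,T_b,C)$ with $b+\deg C=3N$, where the $T_n$ are Chebyshev polynomials. Brugallé, Koseleff and Pecker then proved the following.

* Every parametrization of degree $(3,b,c)$ satisfies $b+c\ge 3N$ [BKP2].
* The lexicographic degree $(3,b,c)$ satisfies $N+1\le b\le\lfloor(3N-1)/2\rfloor$. Certain harmonic knots attain the lower bound, and the knots $C(m)$ and $C(m,n)$ attain the upper bound [BKP1].
* The lexicographic degree satisfies $b+c=3N$ if $b\le N+3$ or $b=\lfloor(3N-1)/2\rfloor$, and hence whenever $N\le11$ [BKP2].

They computed the lexicographic degree for $N\le 11$ in [BKP2], and their online tables [BKP3] also treat $N=12$. Whether the lexicographic degree always satisfies $b+c=3N$ is left open in the introduction of [BKP2].

### New results

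For a word $V$ in two letters $P,M$, let $\sigma(V)$ be the number of $P$'s minus the number of $M$'s. Call $V$ *balanced* if $3\mid\sigma(V)$. A balanced word can be reduced to the empty word by successively deleting factors (consecutive subwords)
$$PPP,\qquad MMM,\qquad PM,\qquad MP .$$
Let $\nu(V)$ be **the least number of two-letter deletions** in such a reduction.

Cut a nonempty word $W$ between every two equal adjacent letters, and let $m_1,\dots,m_k$ be the lengths of the pieces. In Conway's notation, put
$$K(W)=C(1,m_1,\dots,m_k,1).$$
By Schubert's classification (see [Mu, Ch. 9]), every two-bridge knot has this form, with $(m_1,\dots,m_k)$ unique up to reversal. Its crossing number is $N=|W|+2$.

A sequence $(m_i)$ comes from two words, exchanged by $P\leftrightarrow M$. These are the words $G,\widehat G$ of [KP, Prop. 3.8]. Indeed, let the letters act by $P(r)=1+1/r$ and $M(r)=1/(1+r)$. By induction, $W(1)$ is $[m_1,\dots,m_k,1]$ or its reciprocal, according as $W$ begins with $P$ or $M$. By [KP, Remark 3.6 and Lemma 3.10], $K(W)$ is a knot exactly when $W$ is not balanced. So exactly one of the two words has $\sigma(W)\equiv2\pmod 3$. We call it *the word of the knot*. It is unique up to reversal.

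**Theorem 1.** *Let $K$ be a two-bridge knot with crossing number $N$ and word $W$. Put*
$$b(K)=N+1+\min\{\nu(WP),\ \nu(WMM)\}.$$
*Then $K$ has a parametrization of degree $(3,b,c)$ if and only if*

1. *$\min(b,c)\ge b(K)$, and*
2. *either $b+c>3N$, or $b+c=3N$ and $3\nmid b$.*

*The lexicographic degree of $K$ is $\bigl(3,\ b(K),\ 3N-b(K)\bigr)$. It can be computed from $W$ in $O(N^3)$ arithmetic operations.*

For comparison, the least $b$ for which $K$ has a Chebyshev diagram $(T_3,T_b)$ is
$$b_{\rm Ch}(K)=N+1+\min\{\text{number of $P$'s in }W,\ \text{number of $M$'s in }W\},\tag{1}$$
by [KP, Remark 3.6, Prop. 3.8, Thm. 4.3]. For example, for $W=(PPPMMM)^jM$ the construction of [KP] gives degree $(3,9j+4,9j+5)$, whereas the lexicographic degree is $(3,6j+4,12j+5)$. A linear gain is typical.

**Theorem 2.** *There is a constant $\kappa$ with $1<\kappa\le 9/7$ such that, for $K$ uniformly random among two-bridge knots with crossing number $N$,*
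$$b(K)/N\to\kappa\qquad\text{and}\qquad b_{\rm Ch}(K)/N\to 3/2$$
*in probability as $N\to\infty$.*

Here are some values given by Theorem 1. They agree with [BKP2, BKP3].

| knot | $W$ | $\nu(WP)$ | $\nu(WMM)$ | lexicographic degree |
|---|---|---|---|---|
| $4_1$ | $PP$ | 0 | 2 | $(3,5,7)$ |
| $9_{15}$ | $MMPMMPP$ | 1 | 3 | $(3,11,16)$ |
| $9_{17}$ | $PPPMPPP$ | 1 | 0 | $(3,10,17)$ |
| $10_{40}$ | $MMMMPPMM$ | 3 | 2 | $(3,13,17)$ |
| $12a_{38}$ | $MMPMPMPPPP$ | 4 | 3 | $(3,16,20)$ |
| $12a_{197}$ | $PPMPMPMMPP$ | 4 | 6 | $(3,17,19)$ |

### Method and credit

We describe a knot by the moments when its three strands are collinear. This coding is borrowed from the syzygy sequences of the three-body problem (see [MM]). It turns the construction of parametrizations into linear interpolation (§3 and §4), and reduces Theorem 1 to an extremal problem for a single polynomial.

That problem is solved in §5. The upper bound uses a version of the T-augmentation of [BKP2]. The lower bound is a form of Orevkov's quasipositivity argument [O1], which was applied to these knots in [BKP1, BKP2]. The two bounds coincide because $\nu$ is a class function on $\mathbb Z/3*\mathbb Z/3$. For similar cancellation arguments in free groups, see [O2, BGKM].

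## 2. The function $\nu$

Let $\Gamma=\langle P,M\mid P^3=M^3=1\rangle$, and let $\Gamma_0$ be the kernel of $\sigma:\Gamma\to\mathbb Z/3$.

A *scheme* for a balanced word is a non-crossing partition of its positions into *triples*, reading $PPP$ or $MMM$, and *pairs*, reading $PM$ or $MP$. Every reduction gives a scheme. Conversely, every scheme comes from a reduction, because a non-crossing partition has a block of consecutive positions. Thus $\nu$ is the least number of pairs in a scheme. In particular, $\nu$ is invariant under reversal and cyclic rotation, so $b(K)$ is well defined.

An optimal reduction of $V$ consists of exactly
$$(|V|+\nu(V))/3\tag{2}$$
deletions. Since this is an integer,
$$N+1+\nu(WMM)\equiv1,\qquad N+1+\nu(WP)\equiv 2\pmod 3.\tag{3}$$
In particular $3\nmid b(K)$.

**Lemma 3.** *The function $\nu$ descends to $\Gamma_0$, is invariant under conjugation by $\Gamma$, and satisfies $\nu(gh)\le\nu(g)+\nu(h)$.*

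*Proof.* Two words represent the same element of $\Gamma$ exactly when they are related by insertions and deletions of $PPP$ and $MMM$. By rotation and symmetry, the first claim reduces to $\nu(VPPP)=\nu(V)$. The inequality $\le$ is clear.

For the other inequality, take an optimal scheme for $VPPP$. Merge the blocks that meet the last three positions, and suppose $j$ of these blocks were pairs. Since the three positions are consecutive, the partition remains non-crossing. Now remove these three positions. What remains of the merged block reads a balanced word with exactly $j$ letters $M$. Any scheme for that word has at most $j$ pairs. Subdividing the merged block by such a scheme gives a scheme for $V$ with at most $\nu(VPPP)$ pairs.

Conjugation invariance follows from rotation invariance. Subadditivity follows by concatenating schemes. ∎

For $g,h\in\Gamma$ with $\sigma(g)=\sigma(h)$, put $\rho(g,h)=\nu(gh^{-1})$. This is not symmetric, but Lemma 3 gives
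$$\rho(g,g'')\le\rho(g,g')+\rho(g',g''),\qquad \rho(fgf',fhf')=\rho(g,h).$$
Since $\nu(PM)=1$ and $\nu(PPMM)=2$, we have
$$\rho(P,MM)=\rho(M,PP)=1,\qquad \rho(1,PM)=\rho(1,MP)=\rho(MM,P)=2.\tag{4}$$
In particular
$$-2\le \nu(WP)-\nu(WMM)\le 1.\tag{5}$$

A *walk* is a nonempty sequence $u$ in $\{1,2,3\}=\mathbb Z/3$ whose adjacent terms are distinct. Its *step word* $\operatorname{st}(u)$ records a step $+1$ as $P$ and a step $-1$ as $M$. The words with $\sigma\equiv2\pmod 3$ are exactly the step words of walks from $1$ to $3$.

**Lemma 4.** *If a walk $u'$ is obtained from a walk $u$ by omitting $j$ interior terms, then $\rho(\operatorname{st}u',\operatorname{st}u)\le j$.*

*Proof.* Each letter $e$ of $\operatorname{st}u'$ corresponds to a factor $V$ of $\operatorname{st}u$ with $\sigma(V)\equiv\sigma(e)\pmod 3$. It suffices to show $\rho(e,V)\le|V|-1$. Shorten $V$ by the moves $PP\to M$, $MM\to P$, $PM\to\emptyset$, $MP\to\emptyset$ until at most one letter is left. The result is $e$, because $\sigma\bmod 3$ is preserved. By (4), each move $V'\to V''$ has $\rho(V'',V')=|V'|-|V''|$. Apply the triangle inequality. ∎

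## 3. Reading the knot from collinearities

If the first coordinate of a nontrivial polynomial knot is cubic, it is not monotone. After affine changes of the parameter and of that coordinate, it is
$$x(t)=t^3-3t.$$
For $\xi\in[-2,2]$, let $t_1\le t_2\le t_3$ be the roots of $x(t)=\xi$. They are distinct, except that $t_2=t_3$ at $\xi=-2$ and $t_1=t_2$ at $\xi=2$.

We have $\mathbb R[t]=\mathbb R[x]\oplus\mathcal F$, where
$$\mathcal F=\mathbb R[x]\,t\oplus\mathbb R[x]\,t^2 .$$
Projecting the other two coordinates to $\mathcal F$ preserves the knot and does not increase their degrees. The degrees of nonzero elements of $\mathcal F$ are the positive integers prime to $3$.

For $y=p(x)t+q(x)t^2\in\mathcal F$, write $v_y(\xi)=(p(\xi),q(\xi))$. For a real or complex polynomial $f$, write
$$\lambda_f(\xi)=\frac{f(t_2)-f(t_1)}{f(t_3)-f(t_1)}.$$
Since $t_1+t_2+t_3=0$,
$$\lambda_y=\frac{(t_2-t_1)(p-qt_3)}{(t_3-t_1)(p-qt_2)},\qquad
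1-\lambda_y=\frac{(t_3-t_2)(p-qt_1)}{(t_3-t_1)(p-qt_2)}.\tag{6}$$
Put
$$X=\mathbb C\setminus\{0,1\},\qquad A_1=(-\infty,0),\quad A_2=(0,1),\quad A_3=(1,\infty).$$
Then $\lambda_f(\xi)\in A_j$ means that the three points $f(t_i)$ are distinct and collinear, with $f(t_j)$ in the middle.

For fixed $\xi\in(-2,2)$, formula (6) is a projective isomorphism from the set of lines $[p:q]$ in $\mathbb R^2$ to $\mathbb R\cup\{\infty\}$. A line, or a nonzero vector on it, has *type $j$ at $\xi$* if its image lies in $A_j$. This is an open condition on $\xi$ and the vector.

Now let $(x,y,z)$ be an embedding with $y,z\in\mathcal F$. Put
$$f=y+iz,\qquad D=\det(v_y,v_z).$$
The path $\lambda_f$ runs from $1$ to $0$, and its interior lies in $X$. By (6) with complex $p,q$, the function $\operatorname{Im}\lambda_f$ on $(-2,2)$ is $D$ times a continuous nowhere vanishing function. At a zero $\xi\in(-2,2)$ of $D$, the vectors $v_y(\xi),v_z(\xi)$ span a line, whose type is the index $j$ with $\lambda_f(\xi)\in A_j$.

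List in order the types at the zeros where $D$ changes sign. This is the sequence of intervals $A_j$ crossed by $\lambda_f$. It is empty if $D\equiv0$. *Reduce* it as follows: cancel pairs of adjacent equal terms as long as possible, then delete initial terms different from $1$ and final terms different from $3$. The result is a subsequence, which is either empty or a walk from $1$ to $3$.

**Lemma 5.** *If the reduced sequence is empty, the knot is trivial. If it is a walk $w$, the knot is $K(\operatorname{st}w)$.*

*Proof.* In each plane $x=\xi\in[-2,2]$, apply the complex affine map that sends $f(t_1),f(t_3)$ to $0,1$. Extend this over $|\xi|>2$, using translations to straighten the two tails. The knot becomes
$$\bigl((-\infty,2]\times\{0\}\bigr)\ \cup\ \operatorname{graph}(\lambda_f)\ \cup\ \bigl([-2,\infty)\times\{1\}\bigr)\subset\mathbb R\times\mathbb C .$$
This is a three-strand braid with a cap at each end. A homotopy of $\lambda_f$ through paths from $1$ to $0$ with interior in $X$ changes it by braid isotopy and by twisting the caps. It therefore preserves the knot.

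Such homotopies remove tangencies with the real axis and cancel consecutive crossings of the same $A_j$. They also remove an initial crossing of $A_2$ or $A_3$, since these intervals end at $1$, and a final crossing of $A_1$ or $A_2$, since these end at $0$. As half-planes are convex, the reduced sequence determines the path up to homotopy and complex conjugation. Hence it determines the knot up to mirror image. The empty sequence corresponds to the segment from $1$ to $0$, which gives a planar, trivial knot.

It remains to identify one knot with a given sequence $w=w_1\dots w_n$. Set $w_0=w_{n+1}=2$. Start with strands $1,2,3$ at the points $-1,0,1\in\mathbb C$. For $i=1,\dots,n+1$, exchange the middle strand $w_{i-1}$ with strand $w_i$ by a half-turn about their midpoint. Cap strands $2,3$ on the left and strands $1,2$ on the right. Choose the senses of the half-turns so that the diagram is alternating.

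The three points are not collinear during a half-turn. Between the $i$-th half-turn and the next they are collinear, with $w_i$ in the middle. By alternation, strand $w_i$ passes at that moment from one side of the line through the other two points to the other side. So this knot has sequence $w$.

Its diagram is a Conway normal form, since the first and last crossings are not in the row of the neighbouring cap. Crossings $i$ and $i+1$ lie in the same row exactly when $w_{i-1}=w_{i+1}$, that is, when the corresponding steps are different letters. Thus the diagram is $C(1,m_1,\dots,m_k,1)$, with $(m_i)$ read from $\operatorname{st}w$, except that either outer $1$ may be added to its neighbour. That operation changes the knot at most by a mirror image. ∎

## 4. Interpolation

Say that $y\in\mathcal F$ *visits* a walk $u_1\dots u_n$ if there are points $-2<\xi_1<\dots<\xi_n<2$ such that each $v_y(\xi_i)$ is nonzero and has type $u_i$ at $\xi_i$. Let $\mu(u)$ be the least degree of a polynomial that visits $u$.

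Fix a walk $w=w_1\dots w_{N-1}$ from $1$ to $3$. Fix points $\xi_1<\dots<\xi_{N-1}$ in $(-2,2)$, and lines $\ell_i\subset\mathbb R^2$ of type $w_i$ at $\xi_i$. Consider the $\mathbb R[x]$-module
$$\mathcal F_\ell=\{y\in\mathcal F:\ v_y(\xi_i)\in\ell_i\text{ for all }i\}.$$
It contains $\prod_i(x-\xi_i)\,\mathcal F$. For $j=1,2$, let $d_j$ be the least degree congruent to $j$ modulo $3$ of an element of $\mathcal F_\ell$, and let $y_j\in\mathcal F_\ell$ have that degree.

**Proposition 6.**

* (a) *The polynomials $y_1,y_2$ form a basis of $\mathcal F_\ell$, and $d_1+d_2=3N$.*
* (b) *The map $(x,y_1,y_2)$ parametrizes $K(\operatorname{st}w)$. This remains true after adding sufficiently small multiples of any fixed polynomials to $y_1,y_2$.*
* (c) *$\min(d_1,d_2)\ge\mu(w)$.*
* (d) *Changing one line $\ell_i$ changes $d_1$ by at most $3$.*

*Proof.* (a) Cancelling leading terms shows that $y_1,y_2$ generate $\mathcal F_\ell$. They are independent because their degrees differ modulo $3$. The degrees occurring in $\mathcal F_\ell$ are the numbers $d_j+3i$ with $i\ge0$. So the codimension of $\mathcal F_\ell$ in $\mathcal F$ is $(d_1-1)/3+(d_2-2)/3$. By Lagrange interpolation, this codimension is $N-1$.

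(b) Write $y_j=p_j(x)t+q_j(x)t^2$. In $D=p_1q_2-p_2q_1$, the first product has degree $(d_1-1)/3+(d_2-2)/3=N-1$ in $x$, and the second has smaller degree. Also $D(\xi_i)=0$ for all $i$. Hence the $\xi_i$ are the only zeros of $D$, and they are simple.

On a fibre $x(t)=\xi$ with $D(\xi)\ne0$, the pair $(y_1,y_2)$ is an invertible linear image of $(t,t^2)$, so it is injective. At the critical points $t=\pm1$ of $x$, the derivative $(y_1',y_2')$ is likewise an invertible linear image of $(1,2t)$, so it is nonzero. At $\xi_i$, the vectors $v_{y_1},v_{y_2}$ span $\ell_i$, since evaluation $\mathcal F_\ell\to\ell_i$ is onto. So the three points of that fibre have distinct images.

We therefore have an embedding with sequence $w$, and Lemma 5 applies. Small perturbations preserve the embedding, the simplicity of the zeros of $D$ in $[-2,2]$, their number and their types.

(c) Let $0\ne y\in\mathcal F_\ell$, and suppose $v_y$ vanishes at exactly $k$ of the $\xi_i$. If $k=0$, then $y$ visits $w$. Otherwise $\deg y\ge3k+1$. By interpolation, choose $h\in\mathcal F$ of degree at most $3k-1$ with $v_h(\xi_i)\in\ell_i\setminus\{0\}$ at those $k$ points. For small $\eta\neq0$, the polynomial $y+\eta h$ visits $w$ and has the same degree as $y$.

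(d) Drop the $i$-th condition. By the count in (a), the larger module has least degrees $d_j'\le d_j$ with $d_1'+d_2'=3N-3$. So $d_1\in\{d_1',d_1'+3\}$ for every choice of $\ell_i$. ∎

## 5. The least degree needed to visit a walk

**Proposition 7.** *Let $w$ be a walk from $1$ to $3$ with $N-1$ terms, and let $W=\operatorname{st}w$. Then*
$$\mu(w)=N+1+\min\{\nu(WP),\nu(WMM)\}.$$

### 5.1 The upper bound

Suppose $y$ visits a walk, and a term $j$ of the walk is visited at $\xi$. Choose $h\in\mathbb Rt+\mathbb Rt^2$ such that the constant vector $v_h$ is independent of $v_y(\xi)$. For small $\eta>0$, put
$$\tilde y=(x-\xi)\,y+\eta h,\qquad \deg\tilde y=\deg y+3.$$
At the other visiting points, $\tilde y$ has the same types as $y$. For fixed $s$,
$$\eta^{-1}v_{\tilde y}(\xi+\eta s)\longrightarrow s\,v_y(\xi)+v_h\qquad(\eta\to0).$$
As $s$ runs through $\mathbb R$, the line spanned by this limit goes once around the projective line, starting and ending in type $j$. Replacing $h$ by $-h$ reverses its direction.

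Choose four suitable values of $s$, and then $\eta$ small. The term $j$ of the walk is thereby replaced by
$$j,\ j+1,\ j+2,\ j\qquad\text{or}\qquad j,\ j-1,\ j-2,\ j,$$
as we please. Omitting one visiting point, we can also replace it by $j,j\pm1,j$. So any of $PPP$, $MMM$, $PM$, $MP$ can be inserted anywhere in the step word, at a cost of $3$ in the degree.

The polynomial $t$ visits the one-term walk $2$. The polynomial $t^2$ visits the one-term walk $3$, at $\xi$ near $-2$. The closed walks $2w2$ and $3w$ have step words $MWM$ and $PW$. Run optimal reductions of these words backwards, starting from $t$ and $t^2$ respectively. By (2), we obtain polynomials visiting $w$ of degrees
$$1+N+\nu(MWM)\qquad\text{and}\qquad 2+(N-1)+\nu(PW).$$
By rotation invariance, this is the required upper bound.

### 5.2 The lower bound

Let $y=p(x)t+q(x)t^2$ have degree $b$ and visit $w$. Then $q\neq0$, since otherwise only type $2$ occurs.

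**Step 1: general position.** Small perturbations of $y$ still visit $w$. Adding a small constant to $p$, we may assume that $p$ and $q$ are coprime. The polynomial
$$E(t)=p(x(t))-t\,q(x(t))$$
has degree $b-1$. Replacing $p$ by $p+\eta q$ preserves $b$ and coprimality. It turns the roots of $E$ into the solutions of
$$p(x(t))/q(x(t))-t=-\eta.$$
The left side is a nonconstant rational function. So we may assume that all roots of $E$ are simple and that none lies over $x=\pm2$.

A root of $E$ satisfies $t=p(x)/q(x)$, so distinct roots have distinct $x$-values. Call these $b-1$ values the *nodes*. Let $m$ nodes lie in $(-2,2)$, let $s$ lie elsewhere on the real axis, and let $k$ lie in the open upper half-plane. Then
$$b-1=m+s+2k.\tag{7}$$

**Step 2: the function $\lambda$.** Continue $t_1,t_2,t_3$ and $\lambda=\lambda_y$ to the closed upper half-plane. We need four facts.

1. By (6), away from $\pm2$ the function $\lambda$ is meromorphic. It takes a value in $\{0,1,\infty\}$ exactly at the nodes, each time with multiplicity one.
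2. Near $-2$, the function $\lambda-1$ is a real power series in $\sqrt{\xi+2}$ with a simple zero. Near $2$, the same holds for $\lambda$ as a series in $\sqrt{2-\xi}$. This also follows from (6).
3. For $\xi<-2$, the root $t_1$ is real and $t_3=\bar t_2$, so $|\lambda|=1$. For $\xi>2$, the root $t_3$ is real and $t_2=\bar t_1$, so $|\lambda-1|=1$.
4. As $\xi\to\infty$, the $t_j$ are asymptotic to the three cube roots of $\xi$. Since $3\nmid b$, the function $\lambda$ tends to one of the non-real numbers $e^{\pm i\pi/3}$.

The nodes cut $(-2,2)$ into $m+1$ intervals. By fact 1, the types of $v_y$ on these intervals form a walk $u=u_0\dots u_m$. By fact 2, $u_0\in\{2,3\}$ and $u_m\in\{1,2\}$. Since $w$ begins with $1$ and ends with $3$, the walk $u_0wu_m$ is a subsequence of $u$. Its step word is $eWe'$, where
$$e=\begin{cases}P&\text{if }u_0=3,\\ M&\text{if }u_0=2,\end{cases}\qquad
e'=\begin{cases}P&\text{if }u_m=1,\\ M&\text{if }u_m=2.\end{cases}$$
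Lemma 4 gives
$$\rho(eWe',\operatorname{st}u)\le m-N.\tag{8}$$

**Step 3: from paths to $\Gamma$.** Consider a path in $X$ from $A_i$ to $A_j$. If it stays in the closed upper half-plane, give it the value $P^{j-i}$. If it stays in the closed lower half-plane, give it the value $M^{i-j}$. These two halves of $X$ are simply connected and meet in the three intervals $A_j$. By van Kampen's theorem, the rule extends to a multiplicative, homotopy-invariant map $\phi$ from paths in $X$ with real endpoints to $\Gamma$.

A small positive loop around any of $0,1,\infty$ can be taken to go from some $A_i$ to $A_{i-1}$ through the upper half-plane, and back through the lower one. Its value is $P^{-1}M^{-1}=PPMM$, which has $\nu=2$.

In the $\xi$-plane, take a large upper half-disc. Remove from it small half-discs of radius $\eta$ centred at $\pm2$ and at the real nodes. The points $-2+\eta$ and $2-\eta$ split its boundary into two paths from the first point to the second:

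* $\gamma$ runs to the right along $(-2,2)$, passing above the nodes;
* $\gamma'$ runs left along the negative ray, over the large semicircle, and left along the positive ray. It traverses all its small semicircles counterclockwise.

If $\lambda$ passes from $A_i$ to $A_{i+1}$ at a node in $(-2,2)$, it preserves the orientation of the real projective line there. It therefore maps the small semicircle into the upper half-plane, and the contribution to $\phi$ is $P$. Similarly, a passage from $A_i$ to $A_{i-1}$ contributes $M$. Thus
$$\phi(\lambda\circ\gamma)=\operatorname{st}u.$$

The loop $\gamma\gamma'^{-1}$ is the positively oriented boundary of our region. In the complement of the nodes, it is homotopic to a product of conjugates of small positive loops around the $k$ interior nodes. By fact 1 and Lemma 3,
$$\rho\bigl(\operatorname{st}u,\ \phi(\lambda\circ\gamma')\bigr)\le2k.\tag{9}$$

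**Step 4: the outer path.** By fact 3, each straight piece of $\gamma'$ on the negative ray maps into the open arc $\{|\lambda|=1\}\setminus\{1\}$. Deform its image within this arc so that it passes through $-1\in A_1$. Each straight piece on the positive ray maps into $\{|\lambda-1|=1\}\setminus\{0\}$. Deform its image so that it passes through $2\in A_3$. Cutting at these passages splits $\lambda\circ\gamma'$ into the following paths.

* *An initial path from $A_{u_0}$ to $-1$.* On the first small semicircle, $\sqrt{\xi+2}$ has positive imaginary part. By fact 2, the path lies in the upper half-plane if $u_0=3$, and in the lower one if $u_0=2$. Its value is $e$.

* *One loop at $-1$ for each node on the negative ray.* It follows the unit circle to a point near $1$, makes a counterclockwise half-turn about $1$, and returns along the other half of the circle. So either it goes to $A_2$ through the upper half-plane and returns through the lower one, or it goes to $A_3$ through the lower half-plane and returns through the upper one. Its value is $PM$ or $MP$.

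* *A path from $-1$ to $2$.* By fact 4, it lies in one half-plane. Its value $g$ is $P^2$ or $M^{-2}=M$.

* *One loop at $2$ for each node on the positive ray.* It makes a counterclockwise half-turn about $0$. So either it goes to $A_1$ through the upper half-plane and returns through the lower one, or it goes to $A_2$ through the lower half-plane and returns through the upper one. Its value is again $PM$ or $MP$.

* *A final path from $2$ to $A_{u_m}$.* On the last small semicircle, $\sqrt{2-\xi}$ has negative imaginary part. So the path lies in the upper half-plane if $u_m=1$, and in the lower one if $u_m=2$. Its value is $e'$.

There are $s$ loops, and each has $\nu=1$. Hence
$$\rho\bigl(\phi(\lambda\circ\gamma'),\ ege'\bigr)\le s.\tag{10}$$

Adding (8), (9) and (10), and using (7), we get
$$\nu(Wg^{-1})=\rho(eWe',ege')\le(m-N)+2k+s=b-1-N.$$
Since $g^{-1}$ is $P$ or $MM$, this is the required lower bound. Proposition 7 is proved. ∎

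## 6. Proof of Theorem 1

Write $b_0=b(K)$.

**Necessity.** Take a parametrization of degree $(3,b,c)$ and normalize it as in §3. Then $y,z\in\mathcal F$, $\deg y\le b$ and $\deg z\le c$. By Lemma 5, $D\not\equiv0$, and the reduced sequence is a walk $w$ whose step word is $W$ or its reverse. By Proposition 7, $\mu(w)=b_0$.

The terms of $w$ come from zeros $\xi_1<\dots<\xi_{N-1}$ of $D$. Let $\ell_i$ be the line spanned by $v_y(\xi_i)$ and $v_z(\xi_i)$. Then $y,z\in\mathcal F_\ell$, and they are independent over $\mathbb R[x]$ because $D\not\equiv0$. Every element of $\mathcal F_\ell$ of degree less than $\max(d_1,d_2)$ is a multiple of the basis element of lower degree. Therefore
$$\min(b,c)\ge\min(d_1,d_2)\ge b_0,\qquad\max(b,c)\ge\max(d_1,d_2),$$
where we used Proposition 6(c). Thus $b+c\ge d_1+d_2=3N$. Equality forces $\{b,c\}=\{d_1,d_2\}$, and then $3\nmid b$.

**Sufficiency when $b+c=3N$.** Let $w$ be the walk from $1$ to $3$ with step word $W$. By Proposition 7, some $y$ of degree $b_0$ visits $w$. Fix its visiting points $\xi_i$.

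For $j=1,2$, let $b_j$ be the least integer with $b_j\ge b_0$ and $b_j\equiv j\pmod 3$. Some element of $\mathcal F$ of degree $b_j$ visits $w$ at the same points: take either $y$ or a small perturbation of it. Let $\ell^{(j)}$ be the system of lines spanned by its vectors at the $\xi_i$. For this system $d_j\le b_j$, and Proposition 6(c) gives $d_j=b_j$.

So $d_1=b_1$ for $\ell^{(1)}$, and $d_1=3N-b_2$ for $\ell^{(2)}$. Pass from $\ell^{(1)}$ to $\ell^{(2)}$ by changing one line at a time. By Proposition 6(d), $d_1$ takes every value congruent to $1$ modulo $3$ in $[b_0,3N-b_0]$. By Proposition 6(b), after exchanging the last two coordinates if necessary, $K$ has a parametrization of degree $(3,b',3N-b')$ whenever
$$b_0\le b'\le3N-b_0,\qquad3\nmid b'.\tag{11}$$
Note also that $b_0\le\min(d_1,d_2)<3N/2$.

**Sufficiency when $b+c>3N$.** Assume $b,c\ge b_0$. Then the interval
$$[\max(b_0,3N-c),\ \min(b,3N-b_0)]$$
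is nonempty. Either it contains $b_0$ or $3N-b_0$, or it equals $[3N-c,b]$ and contains two consecutive integers. In each case it contains some $b'$ satisfying (11). Take the parametrization of degree $(3,b',3N-b')$ just constructed, and add small multiples of $t^b$ and $t^c$ to its last two coordinates. By Proposition 6(b), this gives a parametrization of $K$ of degree $(3,b,c)$.

The formula for the lexicographic degree follows at once.

**Computation.** Consider a scheme for a nonempty balanced word $V$. Its first and last positions lie in different blocks, form a pair, or lie in one triple. Accordingly, $\nu(V)$ is the least of the numbers
$$\begin{array}{ll}
\nu(A)+\nu(B), & V=AB\ \text{ with }A,B\text{ nonempty},\\
1+\nu(A), & V=PAM\ \text{ or }\ V=MAP,\\
\nu(A)+\nu(B), & V=PAPBP\ \text{ or }\ V=MAMBM,
\end{array}$$
where $A$ and $B$ are balanced and $\nu(\emptyset)=0$. The words $WP$ and $WMM$ have $O(N^2)$ factors, and each factor has $O(N)$ such decompositions. Balance is tested with prefix sums. So $O(N^3)$ operations suffice. ∎

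## 7. Proof of Theorem 2

For an arbitrary word $V$, put $F(V)=\nu(VP^{-\sigma(V)})$. We have
$$UVP^{-\sigma(UV)}=\bigl(UP^{-\sigma(U)}\bigr)\cdot P^{\sigma(U)}\bigl(VP^{-\sigma(V)}\bigr)P^{-\sigma(U)},$$
so Lemma 3 gives $F(UV)\le F(U)+F(V)$.

Let $V_n$ consist of the first $n$ letters of a sequence of independent uniform letters. By Kingman's subadditive ergodic theorem [Ki], $F(V_n)/n$ converges almost surely and in mean to a constant. Call this constant $\kappa-1$.

The event $\sigma(V_n)\equiv2\pmod3$ has probability tending to $1/3$. Each knot with $N=n+2$ crossings corresponds to one or two words in this event. Convergence in probability therefore transfers from random words to random knots. By (5), $b(K)-N-1$ differs from $F(W)=\nu(WP)$ by at most $1$. Hence $b(K)/N\to\kappa$. In the same way, (1) and the law of large numbers give $b_{\rm Ch}(K)/N\to3/2$.

**The bound $\kappa\le9/7$.** Let $T=\sum\lfloor r/3\rfloor$, summed over the lengths $r$ of the maximal constant runs of $V_n$. Deleting these $T$ triples first shows that $F(V_n)\le(n+2-3T)/2$. Away from the ends of the word, a run of length at least $3j$ starts at a given position with probability $8^{-j}$. Hence
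$$\mathbb E\,T/n\to\sum_{j\ge1}8^{-j}=1/7,$$
and $\kappa-1\le2/7$.

**The bound $\kappa>1$.** Write an element of $\Gamma$ in its free-product normal form. Let $\psi$ be the product of the weights of its syllables, where $P,M$ have weight $1/2$ and $P^2,M^2$ have weight $7/10$.

Append a uniform letter. If the element was trivial, $\psi$ is multiplied by $1/2$. If its last syllable had exponent $1$ or $2$, then $\psi$ is multiplied on average by
$$\tfrac12\left(\tfrac75+\tfrac12\right)=\tfrac{19}{20}\qquad\text{or}\qquad\tfrac12\left(\tfrac{10}7+\tfrac12\right)=\tfrac{27}{28},$$
respectively. So $\mathbb E\,\psi(V_n)\le(27/28)^n$. Since $\psi\ge1/2$ on the powers of $P$, the word $V_n$ represents a power of $P$ with probability at most $2(27/28)^n$.

Suppose $F(V_n)\le\eta n$. Append at most two letters $P$ to make $V_n$ balanced, and erase the paired letters of an optimal scheme. The remaining word is trivial in $\Gamma$. So $V_n$ becomes a power of $P$ after erasing at most $2\eta n$ letters. A union bound over the erased positions gives
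$$\Pr\bigl(F(V_n)\le\eta n\bigr)\le2\sum_{j\le2\eta n}\binom nj\left(\tfrac{27}{28}\right)^{n-j}.$$
This tends to $0$ for a sufficiently small fixed $\eta>0$. Hence $\kappa\ge1+\eta$. ∎
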